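\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\DD}{\mathbb{D}}
\newcommand{\mcC}{\mathcal{C}}\newcommand{\mcK}{\mathcal{K}}\newcommand{\mcH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\al}{\alpha}\newcommand{\ep}{\epsilon}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{defn}[thm]{{\sc Definition}}
\theoremstyle{definition}
\newtheorem{rems}[thm]{{\sc Remarks}}
\renewcommand{\qedsymbol}{$\rhd$}
\numberwithin{equation}{section}

\title[Flows driven by tempered signals]{Flows driven by tempered signals:\\ a universal limit theorem without $p$-variation}
\author{Claude}
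\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the convergence of nonlinear controlled differential equations can be deduced from linear equations. If the iterated integrals of a sequence of Lipschitz paths converge uniformly, and those of order $k$ are bounded by $C^k/(k!)^{1/p}$, then the flows of any $\gamma$-Lipschitz vector fields on $\RR^d$ converge, provided $\gamma>p$. No bound on any variation is assumed, and the limit signal may have infinite $q$-variation for every $q$. The conclusion holds under a weaker condition on matrix equations, which covers both geometric rough paths and the signals of Doss and Sussmann. The regularity threshold $p$ is optimal. The same results hold on any Banach space for analytic vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lyons' theory of rough paths \cite{Lyons} answers a basic question on the controlled equation
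\begin{equation}\label{EqBasic}
dy_t=V_\al(y_t)\,dx^\al_t .
\end{equation}
In what sense should a sequence of smooth signals $x$ converge for the solutions to converge, whatever the vector fields? The answer comes in two theorems. The extension theorem says that a bound in $p$-variation on the first $[p]$ iterated integrals of $x$ implies the factorial decay
\begin{equation}\label{EqDecay}
\big|X^I_{t0}\big|\leq \frac{C^{k}}{(k!)^{1/p}},\qquad I=(\al_1,\dots,\al_k),\quad 0\leq t\leq T,
\end{equation}
of all of them. This settles the case of linear vector fields, whose Taylor expansion can then be summed. The universal limit theorem deals with $\gamma$-Lipschitz vector fields, for $\gamma>p$. There is no series to sum in that case, and the proof goes back to the $p$-variation bound.

We prove here that \eqref{EqDecay} is enough for the nonlinear equation too. \emph{If a sequence of signals satisfies \eqref{EqDecay} with a common constant, and if each of its iterated integrals converges uniformly in time, then the flows of \eqref{EqBasic} converge in $\mcC^1$, for all $\gamma$-Lipschitz vector fields on $\RR^d$ with $\gamma>p$.} Under the bound \eqref{EqDecay}, the It\^o map is thus continuous for the \emph{uniform} topology on the whole signature. We actually use less than \eqref{EqDecay}. It suffices that linear equations converge, and that unitary equations of size $\mu$ stay bounded under arbitrary perturbations of size $\mu^{1-p}$. We call signals with the latter property $p$-tempered.

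\smallskip

The usual approaches to \eqref{EqBasic} cut time into small intervals, expand the solution on each of them, and add up the errors. This is so in the works of Lyons \cite{Lyons}, Gubinelli \cite{Gubinelli}, Davie \cite{Davie} and Friz--Victoir \cite{FV}, and in Bailleul's construction of flows from approximate flows \cite{Bailleul}. The role of $p$-variation is to make the errors summable. The averaging theorems of Kurzweil--Jarn\'ik \cite{KJ} and Liu \cite{Liu} also assume a bound on the variation of some remainders. The theorem of Doss \cite{Doss} and Sussmann \cite{Sussmann} needs no variation, but it rests on a change of variable specific to one scalar signal and a drift. For $p=1$, it was shown recently that a group-like series with the decay \eqref{EqDecay} is the signature of a path of controlled length \cite{VectorMeasure}; see also \cite{Medwed}. For $p>1$, the decay \eqref{EqDecay} is compatible with infinite $q$-variation for every $q$, even for a path that never retraces its steps, as we shall see in section \ref{SectionIllustration}.

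\smallskip

We take from \cite{Bailleul} the idea that the flow is the object to construct, and we decompose it in frequency instead of time. A volume preserving flow acts unitarily on $L^2$, as observed by Koopman \cite{Koopman}. Cutting off high frequencies turns this action into a matrix equation, to which our assumption applies. The error is a very small function, but it has to be integrated against a signal whose length is not controlled. We write it as a superposition of functions of the complexified flow, which live in twice the dimension and can be treated in the same way. The resulting induction is carried out in section \ref{SectionIntegrating}. It bounds integrals along a flow already known to be regular. Section \ref{SectionConstructing} turns this into a construction of flows, by a quadratic iteration of the kind used by Fer \cite{Fer}, combined with Moser's analytic smoothing \cite{Moser}. The idea of studying a signal through its developments in matrix groups is due to Hambly--Lyons \cite{HL} and, for unitary groups, Chevyrev--Lyons \cite{CL}.

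\smallskip

Sections \ref{SectionFlows} and \ref{SectionIllustration} contain the main results:
\begin{itemize}
\item a universal limit theorem for $p$-tempered signals, for $\gamma$-Lipschitz vector fields on $\RR^d$ with $\gamma>p$, and for analytic vector fields on any Banach space (theorem \ref{ThmMain});
\item the equivalence, under \eqref{EqDecay}, of the convergence of flows with the uniform convergence of iterated integrals (corollary \ref{CorSignature});
\item the optimality of the threshold $p$, and the fact that convergence of all linear equations is not enough by itself (proposition \ref{PropOptimal});
\item a common treatment of rough paths, of arbitrary continuous star-shaped curves, and of equations with a drift and a scalar $H$-H\"older signal, for which $\gamma>2-H$ suffices (proposition \ref{PropExamples}).
\end{itemize}

\medskip

We use the following notations.
\begin{itemize}
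\item A \emph{signal} is a Lipschitz path $x:[0,T]\to\RR^\ell$. Its length is $|x|=\sum_\al\int_0^T|dx^\al|$. A repeated index $\al$ is summed from $1$ to $\ell$. The \emph{signature} of $x$ is the family of iterated integrals
$$X^I_{ts}=\int_{s<t_1<\dots<t_k<t}dx^{\al_1}_{t_1}\cdots dx^{\al_k}_{t_k},\qquad I=(\al_1,\dots,\al_k).$$
\item For a tuple $A=(A_1,\dots,A_\ell)$ of complex square matrices of the same, arbitrary, size, $\|A\|$ is the largest of their Hilbertian operator norms. The tuple is \emph{skew} if each $A_\al$ is skew-Hermitian. The \emph{development} $U_{ts}(A)$ solves $dU_{ts}=A_\al U_{ts}\,dx^\al_t$, with $U_{ss}=\Id$. We have
\begin{equation}\label{EqDev}
U_{ts}(A)=\sum_I X^I_{ts}\,A_{\al_k}\cdots A_{\al_1},\qquad U_{ts}(A)^{-1}=U_{ts}(-A^*)^* .
\end{equation}
\item For a non-integer $\gamma>1$, a vector field is $\gamma$-Lipschitz if it is bounded, with bounded derivatives up to order $[\gamma]$, the last one being $(\gamma-[\gamma])$-H\"older. The associated norm is $\|\cdot\|_\gamma$.
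\item The state spaces $\RR^n$ and $\CC^n$ carry the maximum norm. We write $\DD(a,r)$ for an open ball in a complex Banach space, and $S(r)$ for the open $r$-neighbourhood of a real Banach space in its complexification.
\item The constant $c$ may change from line to line. In sections \ref{SectionIntegrating} and \ref{SectionConstructing} it never depends on $x$ or $T$.
\end{itemize}

\section{Integrating along a holomorphic flow}\label{SectionIntegrating}

In this section and the next one we fix $p\geq1$ and a signal $x$ with the following property.
\begin{itemize}
\item[{\bf H.}] \emph{We have $\|U_{t0}(A+B)\|\leq2$ for all $0\leq t\leq T$ and $\mu\geq 1$, whenever $A$ is skew, $\|A\|\leq\mu$ and $\|B\|\leq\mu^{1-p}$.}
\end{itemize}
All our equations are ordinary differential equations. The point is to obtain estimates that do not involve $|x|$.

\begin{defn}
A {\bf system} of dimension $n\geq1$, centre $a\in\CC^n$ and radius $r\in(0,1]$ is a tuple $F$ of holomorphic divergence-free vector fields on an open subset of $\CC^n$, with the following properties. The solution of $d\phi_t=F_\al(\phi_t)\,dx_t^\al$, $\phi_0(z)=z$, is defined on $[0,T]$ for all $z\in\DD(a,r)$, it satisfies
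$$|\phi_t(z)-z|\leq1,\qquad |D\phi_t(z)-\Id|\leq\tfrac18,$$
and $|F_\al|\leq1$ on the {\bf tube} $\Omega=\bigcup_t\phi_t\big(\DD(a,r)\big)$.

An {\bf atom} of dimension $n$ and radius $r$ is a function $t\mapsto f(\phi_t(a))$, where $f$ is holomorphic on the tube of such a system and $|f|\leq1$. The atoms of dimension $0$ are the constants of modulus at most $1$.
\end{defn}

A system remains a system if $\DD(a,r)$ is replaced by any ball contained in it. The product of two systems of the same radius is a system, so atoms can be multiplied, and their dimensions add.

\begin{thm}[Integration of atoms]\label{ThmAtoms}
Let $\beta>p-1$. There are constants $b,c\geq1$, depending only on $p$ and $\beta$, such that every atom $g$ of dimension $n$ and radius $r$ satisfies
$$\Big|\int_0^tg_s\,dx^\al_s\Big|\leq c\,(1+n)^b\,r^{-\beta}$$
for all $0\leq t\leq T$ and $1\leq\al\leq\ell$.
\end{thm}

The proof uses a description of the high frequencies of a wave packet carried by the flow. Given a system, set
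$$\Phi_t(z,z')=\Big(\phi_t(z),\overline{\phi_t(\bar z')}\Big).$$
As $x$ is real, this is the flow of a system of dimension $2n$, centre $(a,\bar a)$ and radius $r$, which we call the \emph{doubled system}. For $\xi\in(\ZZ+i\ZZ)^n$, write $|\xi|_1=\sum_j|\xi_j|$ and
$$E_\xi(z,z')=\exp\Big(-\frac i2\big(\bar\xi\cdot z+\xi\cdot z'\big)\Big),\qquad \ep_\xi(w)=\sup_{0\leq t\leq T}\big|E_\xi(\Phi_t(w))\big|,$$
where the dot is the complex bilinear product.

\begin{lem}\label{LemPacket}
There is an absolute constant $c_0\geq2$ such that the following holds for every system. There is a smooth real function $\psi$, supported in $\overline{\DD}(a,r/4)$, whose square is a probability density invariant under rotation of each coordinate about $a$. For $|\xi|_1\geq c_0n/r$, there is a finite complex measure $m_\xi$ on $\overline{\DD}\big((a,\bar a),r/2\big)$ such that
\begin{equation}\label{EqShift}
\int_{\CC^n}\psi(z)H(z,\bar z)\,dz=\int H\,dm_\xi
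\end{equation}
for every holomorphic function $H$ on $\DD\big((a,\bar a),r\big)$, and
\begin{equation}\label{EqSmall}
\int\ep_\xi\,d|m_\xi|\leq\delta_\xi:=c_0^n\exp\bigg(-\Big(\frac{r|\xi|_1}{c_0n}\Big)^{1/2}\bigg).
\end{equation}
Here $dz$ stands for Lebesgue measure.
\end{lem}

\begin{proof}
Let $\theta$ be the multiple of $\exp\big(-1/(1-16|\zeta|^2)\big){\bf 1}_{|\zeta|<1/4}$ with unit norm in $L^2(\CC)$. This is a Gevrey function of order $2$: there is $K\geq2$ such that its derivatives of order $l$ in any unit direction are bounded by $K^{l+1}l!^2$. Set $\psi(z)=\prod_jr^{-1}\theta\big((z_j-a_j)/r\big)$ and $c_0=9K$.

Let $v_j=-\xi_j/|\xi_j|$, or $v_j=0$ if $\xi_j=0$, and let $\partial_v$ be the real derivative in the direction $v$. Leibniz' rule gives
\begin{equation}\label{EqGevrey}
\|\partial_v^l\psi\|_{L^1}\leq K^n(Kn/r)^l\,l!^2 .
\end{equation}
Let $k\geq1$ be the integer part of $\big(r|\xi|_1/(2eKn)\big)^{1/2}$, and set $s=r/(eKnk)$. Then $s\leq r/4$ and $s|\xi|_1\geq2k$.

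We shift the contour with an almost analytic extension of $\psi$, as in \cite[\S3.1]{Hormander}. For $0\leq u\leq s$, set
$$w_u(z)=(z+iuv,\ \bar z+iu\bar v),\qquad H_u=H\circ w_u,\qquad \psi_u=\sum_{l<k}\frac{(iu)^l}{l!}\,\partial_v^l\psi .$$
We have $\partial_uH_u=i\partial_vH_u$. Differentiating $\int\psi_uH_u\,dz$ in $u$ and integrating by parts gives
$$\int\psi H_0\,dz=\int\psi_sH_s\,dz+i^k\int_0^s\frac{u^{k-1}}{(k-1)!}\int(\partial^k_v\psi)\,H_u\,dz\,du .$$
The right hand side defines $m_\xi$. By \eqref{EqGevrey}, its first part has total variation at most $2K^n$, and its second part at most $K^ne^{-k}$.

The point $\Phi_t(w_u(z))$ lies within $u/8$ of $w_u(\phi_t(z))$. Since $\bar\xi\cdot v=\xi\cdot\bar v=-|\xi|_1$, it follows that $\ep_\xi(w_u(z))\leq e^{-u|\xi|_1/2}$. This is at most $1$ for all $u$, and at most $e^{-k}$ for $u=s$. Hence $\int\ep_\xi\,d|m_\xi|\leq3K^ne^{-k}\leq\delta_\xi$.
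\end{proof}

We prove theorem \ref{ThmAtoms} for a larger class of integrals, which is stable under the operations of the proof. A {\bf chain} of length $m\geq0$ over a system consists of
\begin{itemize}
\item finite dimensional Hilbert spaces $\mcK_0,\dots,\mcK_m$, called layers, and a vector $h\in\mcK_0$ of norm at most $1$,
\item a skew tuple $A^j$ on each $\mcK_j$,
\item holomorphic maps $B^j_\al:\Omega\to\mathrm{L}(\mcK_{j-1},\mcK_j)$ of norm at most $1$, for $1\leq j\leq m$, called links.
\end{itemize}
For $z\in\DD(a,r)$, define $h^j_t(z)\in\mcK_j$ by
$$dh^j_t=\Big(A^j_\al h^j_t+B^j_\al\big(\phi_t(z)\big)h_t^{j-1}\Big)dx_t^\al,\qquad h_0^0=h,\quad h^j_0=0\ \ (j\geq1).$$
Terms with index $j-1$ are omitted when $j=0$, here and below. The $h^j_t$ are holomorphic in $z$. The \emph{output} of the chain is $t\mapsto h^m_t(a)$.

\begin{proof}[Proof of theorem \ref{ThmAtoms}]
Choose $\eta>0$ with $(p-1)(1+6\eta)+\eta\leq\beta$. Say that a chain has size at most $N$ if
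$$n\leq N^\eta,\qquad m\leq N^\eta,\qquad r\geq1/N,\qquad \|A^j\|\leq N\quad(0\leq j\leq m).$$
We prove that there is $N_0$, depending only on $p$ and $\beta$, such that the following holds for all $N\geq N_0$.
\begin{itemize}
\item[$(P_N)$] \emph{The output of any chain of length $m$ and size at most $N$ is bounded by $N^{\beta m}$.}
\end{itemize}
This implies the theorem. Indeed, the integral of an atom is the output of a chain of length $1$, with $\mcK_0=\mcK_1=\CC$, of size at most $\max\big(N_0,(1+n)^{1/\eta},1/r\big)$. For $n=0$ one uses the zero vector fields on $\CC$.

As skew tuples have unitary developments, any output is bounded by $|x|^m$. So $(P_N)$ holds when $N^\beta\geq|x|$, and the case $m=0$ is trivial. We argue by \emph{downward} induction: we assume $(P_{N'})$ for all $N'\geq2N$ and prove $(P_N)$, for $N\geq N_0$. Fix a chain of length $m\geq1$ and size at most $N$, and set $\mu=N^{1+5\eta}$.

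\medskip

\noindent{\bf a) Wave packets.} The map $\phi_t$ is injective on $\DD(a,r)$ and preserves Lebesgue measure. Define smooth $\mcK_j$-valued functions with compact support in $\Omega$ by
$$\Psi^j_t\big(\phi_t(z)\big)=\psi(z)\,h^j_t(z),$$
extended by zero. The mean value property and the Cauchy--Schwarz inequality give
\begin{equation}\label{EqMean}
\big|h^m_t(a)\big|=\Big|\int\psi^2h_t^m\,dz\Big|\leq\big\|\Psi_t^m\big\|_{L^2}.
\end{equation}
As $\Omega\subset\DD(a,2)$, we can view $\Omega$ as a subset of the torus $\CC^n/2\pi(\ZZ+i\ZZ)^n$. The functions $e_\xi(z)=(2\pi)^{-n}\exp\big(i\,\mathrm{Re}(\bar\xi\cdot z)\big)$ form an orthonormal basis of its $L^2$ space. Let $\mcH$ be the span of those with $|\xi|_1\leq\mu$, and $P$ the orthogonal projection on $\mcH$.

For $N_0$ large we have $\mu\geq c_0n/r$. By \eqref{EqShift}, the Fourier coefficients with $|\xi|_1>\mu$ are then
\begin{equation}\label{EqFourier}
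\widehat\Psi^j_t(\xi)=(2\pi)^{-n}\int E_\xi\big(\Phi_t(w)\big)\,h^j_t(w)\,m_\xi(dw),
\end{equation}
where $h_t^j(w)$ means $h_t^j(z)$ for $w=(z,z')$.

\medskip

\noindent{\bf b) The equation for low frequencies.} Write $F_\al e$ for the derivative of a function $e$ along $F_\al$, seen as a real vector field. The form
$$q_\al(e,e')=\frac12\int_\Omega\big(\overline{F_\al e}\;e'-\bar e\,F_\al e'\big)\,dz$$
is skew-Hermitian and continuous on the Sobolev space $H^1$ of the torus. If $e'$ has compact support in $\Omega$, it equals $\int\overline{F_\al e}\,e'\,dz$, because $F_\al$ is divergence-free. Define an operator $T_\al$ on $\mcH$ and, for $|\xi|_1>\mu$, vectors $t_{\al,\xi}\in\mcH$, by
$$\langle e,T_\al e'\rangle=q_\al(e,e'),\qquad\langle e,t_{\al,\xi}\rangle=q_\al(e,e_\xi),\qquad e,e'\in\mcH.$$
We have $\|F_\al e\|_{L^2(\Omega)}\leq n\mu\|e\|$ for $e\in\mcH$, and $\|F_\al e_\xi\|_{L^2(\Omega)}\leq|\xi|_1$. So $T_\al$ is skew-Hermitian with norm at most $n\mu$, and $\|t_{\al,\xi}\|\leq n|\xi|_1$.

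On $\widetilde\mcK_j=\mcH\otimes\mcK_j$, set $\widetilde A^j_\al=T_\al\otimes\Id+\Id\otimes A^j_\al$. Let $\widetilde B^j_\al:\widetilde\mcK_{j-1}\to\widetilde\mcK_j$ be multiplication by ${\bf 1}_\Omega B^j_\al$ followed by $P$. These are constant matrices, with
$$\|\widetilde A^j\|\leq2N^{1+6\eta},\qquad\|\widetilde B^j\|\leq1 .$$
Differentiate the identity $\langle e,\Psi^j_t\rangle=\int\bar e(\phi_t(z))\,\psi(z)\,h^j_t(z)\,dz$ in time, for $e\in\mcH$, and expand $\Psi^j_t$ and $\Psi^{j-1}_t$ in Fourier series. This gives
\begin{equation}\label{EqLow}
d\big(P\Psi^j_t\big)=\Big(\widetilde A^j_\al P\Psi^j_t+\widetilde B^j_\al P\Psi_t^{j-1}+\sum_{|\xi|_1>\mu}\big\{C^j_{\al,\xi}\widehat\Psi^j_t(\xi)+L^j_{\al,\xi}\widehat\Psi_t^{j-1}(\xi)\big\}\Big)dx_t^\al,
\end{equation}
where $C^j_{\al,\xi}v=t_{\al,\xi}\otimes v$ and $L^j_{\al,\xi}v=P\big({\bf 1}_\Omega\,e_\xi B^j_\al v\big)$. Both maps have norm at most $n|\xi|_1$. The series converges absolutely and uniformly in $t$, as each spatial derivative of $\Psi^j_t$ is bounded uniformly in $t$.

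By linearity, $P\Psi^m_t$ is the sum of the solution $\widetilde\Psi^m_t$ of \eqref{EqLow} without the series, and of the responses to the terms of the series, with zero initial conditions. Apply {\bf H} to the block diagonal tuple with entries $\widetilde A^j$, perturbed by the block subdiagonal tuple with entries $\lambda\widetilde B^j$, where $\lambda=(2N^{1+6\eta})^{1-p}$. The factor $\lambda$ multiplies the last component of the solution by $\lambda^m$, so
\begin{equation}\label{EqMainTerm}
\big\|\widetilde\Psi^m_t\big\|\leq2\,\big(2N^{1+6\eta}\big)^{(p-1)m}.
\end{equation}

\medskip

\noindent{\bf c) The errors are outputs of larger chains.} Fix $|\xi|_1>\mu$ and $w$ in the support of $m_\xi$. Restrict the doubled system to $\DD(w,1/|\xi|_1)$, which is possible as $1/|\xi|_1\leq r/2$. Since $\Phi_t$ is $\frac98$-Lipschitz, we have
$$|E_\xi|\leq e^{9/8}\ep_\xi(w)\leq4\,\ep_\xi(w)$$
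on the tube of the restricted system.

Consider the response in $\widetilde\mcK_m$ to the forcing $C^j_{\al,\xi}E_\xi(\Phi_t(w))h^j_t(w)\,dx_t^\al$ in $\widetilde\mcK_j$. It is $4n|\xi|_1\ep_\xi(w)$ times the output of a chain over the restricted system, with layers
$$\mcK_0,\dots,\mcK_j,\ \widetilde\mcK_j,\dots,\widetilde\mcK_m .$$
The links of this chain are $B^1,\dots,B^j$, as functions of the first variable, then $C^j_{\al,\xi}E_\xi/\big(4n|\xi|_1\ep_\xi(w)\big)$, then $\widetilde B^{j+1},\dots,\widetilde B^m$. It has length $m+1$. The terms with $L^j_{\al,\xi}$ give in the same way chains of length $m$, with layers $\mcK_0,\dots,\mcK_{j-1},\widetilde\mcK_j,\dots,\widetilde\mcK_m$. Last, $h^m_t(w)$ is itself the output of a chain of length $m$.

For $N_0$ large, all these chains have size at most $N'=|\xi|_1^2$, and $N'\geq2N$. Indeed $2n$ and $m+1$ are at most $2N^\eta\leq N^{2\eta}$, and $2N^{1+6\eta}\leq\mu^2$. Their outputs are thus bounded by $|\xi|_1^{2\beta(m+1)}$. We integrate against $m_\xi$ and use \eqref{EqSmall} and \eqref{EqFourier}. For each $\xi$ there are $2m+1$ responses and one Fourier coefficient of $(\Id-P)\Psi^m_t$, so
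\begin{equation}\label{EqError}
\big\|\Psi^m_t-\widetilde\Psi^m_t\big\|_{L^2}\leq\sum_{|\xi|_1>\mu}(2m+2)\,4n\,|\xi|_1^{1+2\beta(m+1)}\,\delta_\xi .
\end{equation}

\medskip

\noindent{\bf d) Conclusion.} For $R\geq\mu$, there are at most $(2R+3)^{2n}$ frequencies with $R<|\xi|_1\leq R+1$. Write $R=\rho\mu$. As $n,m\leq N^\eta$ and $r\geq1/N$, their contribution to \eqref{EqError} is at most
$$\exp\Big(cN^\eta(\log N+\log\rho)-c_0^{-1/2}N^{2\eta}\rho^{1/2}\Big),$$
with $c$ depending only on $\beta$ and $\eta$. For $N_0$ large, this is at most $R^{-2}$ for all $\rho\geq1$. The sum in \eqref{EqError} is then at most $1$. By \eqref{EqMean} and \eqref{EqMainTerm},
$$\big|h^m_t(a)\big|\leq3\,\big(2N^{1+6\eta}\big)^{(p-1)m}\leq N^{\beta m},$$
provided $N_0^\eta\geq3\cdot2^{p-1}$. None of the conditions imposed on $N_0$ involves $x$.
\end{proof}

\section{Constructing flows by Newton's method}\label{SectionConstructing}

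We keep assumption {\bf H} and fix $\beta>p-1$. Constants may now depend on $\ell$ as well.

\subsection{Small holomorphic equations on a Banach space}

Fix $r\in(0,1]$ and a complex Banach space $E$. For an integer $k\geq0$, consider the paths $e^{-n/2^k}g\,v$, where $g$ is an atom of dimension $n\geq0$ and radius $4^{-k}r$, and $v\in E$ has norm at most $1$. Let $\|\cdot\|_{(k)}$ be the gauge of their closed absolutely convex hull in $\mcC([0,T],E)$. It takes values in $[0,\infty]$, and
$$\|Y\|_\infty\leq\|Y\|_{(k+1)}\leq\|Y\|_{(k)}.$$
It is lower semicontinuous for uniform convergence, so the triangle inequality extends to series and Riemann integrals.

\begin{lem}\label{LemNorms}
\begin{enumerate}
\item Let $G:\DD(z,\rho)\to\mcC([0,T],E)$ be holomorphic, with $\|G(\cdot)\|_{(k)}\leq M$. Then for $m\geq 1$ the path $t\mapsto D^mG_t(z)[Y_t,\dots,Y_t]$ has $(k)$-norm at most $M(m/\rho)^m\|Y\|_{(k)}^m$.
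\item We have $\big\|\int_0^\cdot Y_s\,dx_s^\al\big\|_{(k+1)}\leq c^{k+1}r^{-\beta}\,\|Y\|_{(k)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $v_1,\dots,v_m$ in the unit ball of $E$, Cauchy's formula on a polydisc of radius close to $\rho/m$ gives $\|D^mG(z)[v_1,\dots,v_m]\|_{(k)}\leq M(m/\rho)^m$. Multiplication by $e^{-n/2^k}g$ does not increase the $(k)$-norm, because dimensions of atoms add. The claim follows by multilinearity and passage to the limit.

(2) Let $g_t=f(\phi_t(a))$ be an atom of dimension $n$ and radius $\rho=4^{-k}r$, and set $Z_t(z)=\int_0^tf(\phi_s(z))\,dx^\al_s$. By theorem \ref{ThmAtoms},
$$|Z_t|\leq K:=c\,(1+n)^b(\rho/2)^{-\beta}\quad\text{on }\DD(a,\rho/2).$$
So $|DZ_t|\leq4K/\rho$ on $\DD(a,\rho/4)$. Add to the system one coordinate $\zeta$, with equation $d\zeta=\frac{\rho}{32K}f(z)\,dx^\al$. The new vector fields are divergence-free, and their flow is $\big(\phi_t(z),\zeta+\frac{\rho}{32K}Z_t(z)\big)$. They form a system of centre $(a,0)$ and radius $\rho/4$, on whose tube $|\zeta|\leq\rho$. Using the function $\zeta/\rho$, we see that $Z_\cdot(a)/(32K)$ is an atom of dimension $n+1$ and radius $\rho/4$. The same holds for $n=0$, with no variable $z$. It remains to note that
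$$32K\,e^{(n+1)/2^{k+1}}e^{-n/2^k}\leq c^{k+1}r^{-\beta}$$
for all $n$, and that integration against $x$ is linear and continuous for uniform convergence.
\end{proof}

\begin{prop}\label{PropNewton}
There is a constant $c_1\geq1$ with the following property. Let $G_\al:\DD(z_0,r)\to\mcC([0,T],E)$ be holomorphic maps with
$$\|G_\al(\cdot)\|_{(0)}\leq\ep\leq\frac{r^{\beta+1}}{20\,c_1^2}.$$
Then the equation $dw_t=G_{\al,t}(w_t)\,dx^\al_t$, $w_0=z_0$, has a solution on $[0,T]$, and $|w_t-z_0|\leq c_1\ep\,r^{-\beta}$.
\end{prop}

\begin{proof}
Write $\DD_k=\DD(z_0,2^{-k}r)$ and $d_k=2^{-k-1}r$. Starting from $G^0=G$, define
$$Z^k_t(z)=\int_0^tG^k_{\al,s}(z)\,dx_s^\al$$
on $\DD_k$, and
$$G^{k+1}_{\al,t}(z)=\big(\Id+DZ^k_t(z)\big)^{-1}\Big(G^k_{\al,t}\big(z+Z_t^k(z)\big)-G^k_{\al,t}(z)\Big)$$
on $\DD_{k+1}$. Set
$$\ep_k=\max_\al\sup_{\DD_k}\|G^k_\al\|_{(k)},\qquad\zeta_k=\sup_{\DD_k}\|Z^k\|_{(k+1)},\qquad u_k=\ep_k\,r^{-\beta-1}.$$
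By lemma \ref{LemNorms}(2), there is $c_1\geq1$ such that $\zeta_k/d_k\leq c_1^{k+1}u_k$.

Suppose $\zeta_k\leq d_k/10$, and take $z\in\DD_{k+1}$. By Taylor's series and lemma \ref{LemNorms}(1), the difference in the definition of $G^{k+1}$ has $(k+1)$-norm at most
$$\ep_k\sum_{m\geq1}(e\,\zeta_k/d_k)^m\leq4\,\ep_k\zeta_k/d_k .$$
By the same lemma, $Y\mapsto DZ^k(z)[Y]$ has norm at most $1/10$ for $\|\cdot\|_{(k+1)}$. So $G^{k+1}$ is given by a Neumann series, and $u_{k+1}\leq5c_1^{k+1}u_k^2$. As $u_0\leq1/(20c_1^2)$, it follows by induction that
$$u_k\leq(4c_1)^{-k}u_0,\qquad\zeta_k\leq c_1u_0\,d_k\leq d_k/20,$$
and all the $G^k$ are well defined.

If $w$ solves the equation with coefficients $G^{k+1}$ in $\DD_{k+1}$, then by the chain rule $w_t+Z^k_t(w_t)$ solves the equation with coefficients $G^k$ in $\DD_k$, with the same initial point. For $k$ large we have $\ep_k|x|\leq d_k$. The equation with coefficients $G^k$ then has a solution on $[0,T]$, which stays within $\ep_k|x|$ of $z_0$. Going back to $G^0$ gives a solution with
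$$|w_t-z_0|\leq\ep_k|x|+\sum_{j<k}\zeta_j\leq\ep_k|x|+c_1u_0\,r .$$
By uniqueness it does not depend on $k$, and we let $k$ tend to infinity.
\end{proof}

\subsection{Vector fields of finite smoothness on $\RR^d$}

Constants may now depend on $d$ too. We first use proposition \ref{PropNewton} to perturb a holomorphic flow.

\begin{lem}\label{LemPerturb}
There are constants $\kappa\in(0,1/2)$ and $c_2$ with the following property. Let $r\leq1$, and let $V,W$ be tuples of holomorphic vector fields on $S(2r)\subset\CC^d$, with $|V|,|DV|\leq\kappa$ and $|W|\leq\ep\leq r^{\beta+1}/c_2$. Suppose that the flow $(\varphi_t)_{0\leq t\leq T}$ of $V$ maps $S(r)$ into $S(2r)$, with
\begin{equation}\label{EqNear}
|\varphi_t-\Id|\leq\kappa,\qquad|D\varphi_t-\Id|\leq\kappa\qquad\text{on }S(r).
\end{equation}
Then the flow $\varphi'$ of $V+W$ is defined on $S(r/4)$, where $|\varphi'_t-\varphi_t|\leq c_2\,\ep\,r^{-\beta}$.
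\end{lem}

\begin{proof}
Set $G_{\al,t}(z)=D\varphi_t(z)^{-1}W_\al(\varphi_t(z))$. If $w$ solves the equation with coefficients $G$, then $\varphi_t(w_t)$ solves the equation with vector fields $V+W$.

The cotangent lifts $(y,\omega)\mapsto\big(V_\al(y),-DV_\al(y)^\top\omega\big)$ are divergence-free on $S(2r)\times\CC^d$. Their flow is $\big(\varphi_t(z),(D\varphi_t(z)^{-1})^\top\omega\big)$. Let $z\in S(r/2)$, and let $v$ be a vector of the canonical basis. By \eqref{EqNear} and Cauchy's inequality, this flow is within $c\kappa$ of the identity in $\mcC^1$ on the ball of centre $(z,rv/4)$ and radius $r/4$. For $\kappa$ small we thus have a system of dimension $2d$, on whose tube $|\omega|\leq r$.

The function $\omega\cdot W_\al(y)$ is bounded by $dr\ep$ on this tube, and it equals $\frac r4\,v\cdot G_{\al,t}(z)$ along the central trajectory. Each coordinate of $G_\al(z)$ is therefore $4d\ep$ times an atom of dimension $2d$ and radius $r/4$. With $r/4$ in place of $r$ in the definition of the norms, we get $\|G_\al(z)\|_{(0)}\leq c\ep$ on $S(r/2)$. We conclude by applying proposition \ref{PropNewton} on $\DD(z_0,r/4)$, for each $z_0\in S(r/4)$.
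\end{proof}

Let now $V$ be a tuple of $\gamma$-Lipschitz vector fields on $\RR^d$. Take a real Schwartz function $\chi$ whose Fourier transform has compact support and equals $1$ near $0$. Set $r_j=8^{-j}$, $V^0=0$, and $V^j=V*\big(r_j^{-d}\chi(\cdot/r_j)\big)$ for $j\geq1$. The $V^j$ are entire, and the classical inequalities of Jackson and Bernstein give
\begin{equation}\label{EqSmoothing}
|V^j|+|DV^j|\leq c\|V\|_\gamma,\qquad|V^{j+1}-V^j|\leq c\|V\|_\gamma\,r_j^\gamma\qquad\text{on }S(2r_j).
\end{equation}
Write $\varphi$ and $\varphi^j$ for the flows of $V$ and $V^j$, started at time $0$.

\begin{thm}[A priori estimate]\label{ThmApriori}
Assume {\bf H} and $p<\beta+1<\gamma$. There are positive constants $\ep_*$ and $c$, depending only on $d,\ell,p,\beta,\gamma$, such that the following holds if $\|V\|_\gamma\leq\ep_*$. For each $j\geq0$, the vector fields $V^j$ and their flow satisfy the assumptions of lemma \ref{LemPerturb} with $r=r_j$, and
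\begin{equation}\label{EqApriori}
\sup_{0\leq t\leq T}\big\|\varphi_t-\varphi^j_t\big\|_{\mcC^1(\RR^d)}\leq c\,\|V\|_\gamma\,r_j^{\gamma-\beta-1}.
\end{equation}
\end{thm}

\begin{proof}
We proceed by induction, starting from $\varphi^0=\Id$. For $\ep_*$ small, \eqref{EqSmoothing} allows us to apply lemma \ref{LemPerturb} to $V^j$ and $W=V^{j+1}-V^j$. This gives $|\varphi_t^{j+1}-\varphi^j_t|\leq c\|V\|_\gamma r_j^{\gamma-\beta}$ on $S(r_j/4)$. By Cauchy's inequality,
$$\big\|\varphi_t^{j+1}-\varphi^j_t\big\|_{\mcC^1(S(r_{j+1}))}\leq c\,\|V\|_\gamma\,r_j^{\gamma-\beta-1}.$$
The sum of these bounds over all $j$ is at most $\kappa$ if $\ep_*$ is small, so \eqref{EqNear} holds at rank $j+1$. As $\varphi^{j+1}_t$ preserves $\RR^d$, it maps $S(r_{j+1})$ into $S(2r_{j+1})$. This closes the induction. The $\varphi^j_t$ converge to $\varphi_t$ on $\RR^d$ by Gronwall's lemma, and \eqref{EqApriori} follows by summation.
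\end{proof}

\section{Flows driven by tempered signals}\label{SectionFlows}

\subsection{A linear prelude: developments and signatures}

Let $(x^\nu)_{\nu\geq1}$ be a sequence of signals, with developments $U^\nu$ and signatures $X^\nu$. Our two assumptions involve only linear equations.

\begin{defn}
The sequence has {\bf convergent developments} if, for each $R$, the matrices $U^\nu_{t0}(A)$ converge as $\nu\to\infty$, uniformly over $t\in[0,T]$ and over tuples of all sizes with $\|A\|\leq R$.

It is {\bf $p$-tempered} if there is a constant $M$ such that
$$\big\|U^\nu_{ts}(A+B)\big\|\leq2$$
for all $\nu$, all $s\leq t$ and all $\mu\geq1$, whenever $A$ is skew, $\|A\|\leq\mu$ and $\|B\|\leq\mu^{1-p}/M$.
\end{defn}

Since $U_{ts}=U_{t0}U_{s0}^{-1}$, identity \eqref{EqDev} shows that convergent developments converge uniformly in $(s,t)$. Given $I=(\al_1,\dots,\al_k)$, let $A^I_\al$ be the matrix on $\CC^{k+1}$ that sends the basis vector of index $j-1$ to that of index $j$ whenever $\al_j=\al$, and the other basis vectors to $0$. Then $\|A^I\|\leq1$, and $\lambda^kX^I_{ts}$ is an entry of $U_{ts}(\lambda A^I)$. So if the developments converge, each iterated integral converges uniformly. We call the family ${\bf X}$ of these limits the \emph{limit signature}.

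\begin{prop}\label{PropDecay}
The signals $x^\nu$ satisfy \eqref{EqDecay} with a common constant if and only if there is a constant $c$ such that
\begin{equation}\label{EqGrowth}
\big\|U^\nu_{t0}(A)\big\|\leq c\exp\big(c\|A\|^p\big)
\end{equation}
for all $\nu$, $t$ and $A$. In that case the sequence is $p$-tempered, and it has convergent developments as soon as each $X^{\nu,I}_{t0}$ converges uniformly in $t$.
\end{prop}

\begin{proof}
For $u\geq0$, the inequality $(2u)^{pk}/k!\leq\exp\big((2u)^p\big)$ gives
$$\sum_{k\geq0}u^k/(k!)^{1/p}\leq2\exp\big((2u)^p/p\big).$$
So \eqref{EqDecay} and \eqref{EqDev} imply \eqref{EqGrowth}, and the last assertion follows by dominated convergence. Conversely, \eqref{EqGrowth} applied to $k^{1/p}A^I$ gives \eqref{EqDecay}.

By \eqref{EqDev}, the bound \eqref{EqGrowth} holds for $U^\nu_{ts}$ with another constant. Let $A$ and $A'$ be skew, with $\|A\|\leq\mu$, $\|A'\|\leq1$ and $\mu\geq1$. The subharmonic function $\zeta\mapsto\log\|U^\nu_{ts}(A+\zeta A')\|$ vanishes on the real axis, and is at most $c\mu^p$ for $|\zeta|\leq\mu$. In the upper half disc of radius $\mu$, the half circle has harmonic measure $\frac4\pi\arctan(y/\mu)$ at the point $iy$. Hence
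$$\log\big\|U^\nu_{ts}(A+iyA')\big\|\leq c\,\mu^{p-1}y,\qquad0\leq y\leq\mu .$$
This deals with Hermitian perturbations $B$. The skew part of a general $B$ is absorbed in $A$, at the price of replacing $\mu$ by $2\mu$.
\end{proof}

\subsection{The universal limit theorem}

\begin{thm}\label{ThmMain}
Let $p\geq1$, and let $(x^\nu)$ be a $p$-tempered sequence of signals with convergent developments. Let $V_1,\dots,V_\ell$ be vector fields on a real Banach space $E$, and assume that either
\begin{itemize}
\item[{\bf a)}] $E=\RR^d$ and the $V_\al$ are $\gamma$-Lipschitz for some $\gamma>p$, or
\item[{\bf b)}] the $V_\al$ have bounded holomorphic extensions to $S(\rho)$ for some $\rho>0$.
\end{itemize}
Then the flows $\varphi^\nu_{ts}$ of equation \eqref{EqBasic} driven by $x^\nu$ converge, together with their first derivatives, uniformly on $E$ and in $0\leq s\leq t\leq T$. The limit is a flow of $\mcC^1$-diffeomorphisms of $E$, continuous in $(s,t)$, which depends only on $V$ and on the limit signature ${\bf X}$.
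\end{thm}

We call this limit the \emph{flow driven by} ${\bf X}$.

\begin{proof}
{\bf 1. Reduction to small vector fields.} Fix $p'>p$, with $p'<\gamma$ in case a), and let $\sigma\in(0,1)$. We claim that there is $\delta>0$ such that the restrictions of the signals $x^\nu/\sigma$ to intervals of length at most $\delta$ all satisfy {\bf H}, with exponent $p'$.

We have to bound $U^\nu_{ts}\big((A+B)/\sigma\big)$ by $2$, for $A$ skew, $\|A\|\leq\mu$ and $\|B\|\leq\mu^{1-p'}$. If $\mu^{p'-p}\geq M\sigma^{-p}$, this holds because the sequence is $p$-tempered. For the other values of $\mu$, the tuples $(A+B)/\sigma$ have norm bounded by some $R$. For each fixed $\nu$, the development $U^\nu_{ts}$ tends to $\Id$ as $t-s\to0$, uniformly over such tuples. The convergence is uniform in $\nu$, because the developments converge uniformly. This proves the claim.

Equation \eqref{EqBasic} is unchanged if $(V,x)$ is replaced by $(\sigma V,x/\sigma)$. The constants of section \ref{SectionConstructing} do not depend on the signal. For $t-s\leq\delta$, we can thus assume both that {\bf H} holds and that $V$ is as small as we wish.

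\medskip

\noindent{\bf 2. Convergence on short intervals.} Consider case a), and choose $\beta$ with $p'<\beta+1<\gamma$. Fix $j$. For $\tau\in\CC$, let $\varphi^{\nu,j,\tau}_{ts}$ be the flow of $\tau V^j$ driven by $x^\nu$. Theorem \ref{ThmApriori} applies to $\tau_0V$ for every $\tau_0\in[0,1]$. We can therefore apply lemma \ref{LemPerturb} to $\tau_0V^j$ and $W=(\tau-\tau_0)V^j$. This gives a connected open neighbourhood $O_j\subset\CC$ of $[0,1]$ such that $\varphi^{\nu,j,\tau}_{ts}(z)-z$ is defined and bounded, uniformly in $\nu$, $\tau\in O_j$, $z\in S(r_j/4)$ and $t-s\leq\delta$.

It is a holomorphic function of $\tau$, with values in the Banach space of bounded functions of $(s,t,z)$. With vector fields acting as derivations, its Taylor coefficient of order $k\geq1$ at $\tau=0$ is
$$\sum_{I=(\al_1,\dots,\al_k)}X^{\nu,I}_{ts}\,\big(V^j_{\al_1}\cdots V^j_{\al_k}\Id\big)(z).$$
Each coefficient converges in that space as $\nu\to\infty$. By Cauchy's inequalities the functions converge for $\tau$ near $0$, and by Vitali's theorem they converge on $O_j$, in particular at $\tau=1$.

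The flows of $V^j$ thus converge uniformly on $S(r_j/4)$, hence in $\mcC^1(\RR^d)$. The bound \eqref{EqApriori} is uniform in $\nu$ and tends to $0$ as $j\to\infty$. So $\varphi^\nu_{ts}$ converges in $\mcC^1(\RR^d)$, uniformly for $t-s\leq\delta$. The derivatives of the limit maps are uniform limits of Lipschitz functions, with bounds independent of $(s,t)$, so they have a common modulus of continuity.

In case b) we can take $\rho\leq1$. A constant path $v$ satisfies $\|v\|_{(0)}\leq|v|$. As $V$ is small, proposition \ref{PropNewton} applies to $G=\tau V$ on $\DD(z_0,\rho/2)$, for all $|\tau|<2$ and $z_0\in S(\rho/2)$. The same argument in $\tau$ gives uniform convergence on $S(\rho/2)$, hence the same conclusions on $E$.

\medskip

\noindent{\bf 3. Conclusion.} For $t-s\leq\delta$, the limit $\varphi_{ts}$ satisfies $|D\varphi_{ts}-\Id|\leq1/2$, as $V$ is small, so it is a $\mcC^1$-diffeomorphism. Any $\varphi^\nu_{ts}$ is a composition of at most $T/\delta+1$ maps on short intervals, so the convergence extends to all $s\leq t$. The flow property and the continuity in $(s,t)$ pass to the limit.

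If two sequences as in the statement have the same limit signature, we can use the same $\sigma$ and $\delta$ for both. The limit functions of $\tau$ in step 2 then have the same Taylor coefficients at $0$, so the limit flows agree.
\end{proof}

\begin{cor}[Continuity in the uniform topology]\label{CorSignature}
Let $(x^\nu)$ be a sequence of signals satisfying \eqref{EqDecay} with a common constant. The following are equivalent.
\begin{enumerate}
\item Each iterated integral $X^{\nu,I}_{t0}$ converges uniformly in $t$.
\item For all $d$, all $\gamma>p$ and all $\gamma$-Lipschitz vector fields on $\RR^d$, the flows of \eqref{EqBasic} converge in $\mcC^1$, uniformly in time.
\end{enumerate}
\end{cor}

\begin{proof}
That (1) implies (2) follows from proposition \ref{PropDecay} and theorem \ref{ThmMain}. Conversely, the iterated integrals up to a given order solve a linear equation, and they stay in a bounded set by \eqref{EqDecay}. So they solve an equation with smooth compactly supported vector fields that do not depend on $\nu$.
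\end{proof}

\begin{rems}
\begin{enumerate}
\item {\bf Rough paths.} Suppose that $(x^\nu)$ converges to a geometric $p$-rough path in the $p$-variation metric. Lyons' extension theorem and its continuity statement \cite[Theorems 2.2.1 and 2.2.2]{Lyons} give \eqref{EqDecay} and the uniform convergence of all iterated integrals. Corollary \ref{CorSignature} then gives the convergence of the flows under the usual condition $\gamma>p$, and the flow driven by ${\bf X}$ is the usual solution flow. The converse deduction is not available, since our hypotheses bound no variation norm.
\item {\bf Changes of time.} Let $\tau^\nu$ be Lipschitz maps into $[0,T]$, not necessarily monotone, which converge uniformly. The developments of $x^\nu\circ\tau^\nu$ are $U^\nu_{\tau^\nu(t)0}\big(U^\nu_{\tau^\nu(s)0}\big)^{-1}$. By \eqref{EqDev}, both hypotheses of theorem \ref{ThmMain} are preserved, with the same $p$.
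\item {\bf What is not proved.} We do not know whether part a) holds in infinite dimension. We do not claim either that temperedness is necessary for the convergence of flows.
\end{enumerate}
\end{rems}

\subsection{Optimality}

Temperedness cannot simply be dropped from theorem \ref{ThmMain}, and the threshold $p$ cannot be lowered. The second fact is expected from Davie's examples \cite{Davie}.

\begin{prop}\label{PropOptimal}
\begin{enumerate}
\item There are a sequence of signals with convergent developments, and vector fields on $\RR^2$, bounded with all their derivatives, for which $\varphi^\nu_{T0}(0)$ is unbounded.
\item For any non-integer $\gamma\in(1,p)$, there are a sequence of signals with convergent developments satisfying \eqref{EqDecay}, and $\gamma$-Lipschitz vector fields on $\RR^2$, for which $D\varphi^\nu_{T0}(0)$ is unbounded.
\end{enumerate}
\end{prop}

\begin{proof}
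Let ${\sf a}$ and ${\sf c}_0$ be segments of length $r$ in the first and second directions of $\RR^2$. For $k\geq1$, let ${\sf c}_k$ be the loop ${\sf a}\,{\sf c}_{k-1}{\sf a}^{-1}{\sf c}_{k-1}^{-1}$. It has length at most $3\cdot2^kr$. As it is an iterated commutator, its iterated integrals of orders $1$ to $k$ vanish. Set $\theta=3\cdot2^kr\|A\|$. The development along any piece of ${\sf c}_k$ is within $e^\theta-1$ of $\Id$. The development along the whole loop is within $\theta^{k+1}$ of $\Id$ when $\theta\leq1$.

Let $x^\nu$ run $Q$ times through ${\sf c}_k$, and consider the equation
$$dy^1=dx^1,\qquad dy^2=f(y^1)\,dx^2 .$$
By induction on $k$, its flow at time $T$ adds $Qr\,\Delta_r^kf(y^1)$ to $y^2$, where $\Delta_rf=f(\cdot+r)-f$.

(1) Take $k=\nu$, $r=4^{-\nu}$ and $Q=\lceil2^{\nu^2/2}\rceil$. Both $\theta$ and $Q\theta^{k+1}$ tend to $0$ for bounded $\|A\|$, so the developments converge to $\Id$. For each $j$, the functions $f=r^j\cos(\pi\cdot/r)$ are bounded in $\mcC^j_b$, while $|Qr\Delta^k_rf(0)|=2^kQr^{j+1}$ tends to infinity. The linear forms $f\mapsto Qr\Delta_r^kf(0)$ are thus not equicontinuous on the Fr\'echet space $\mcC_b^\infty$. By the Banach--Steinhaus theorem they are unbounded at some $f$.

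(2) Take $k=\lceil p\rceil$, $r=1/\nu$ and $Q=\lceil\nu^p\rceil$. The developments converge to $\Id$ for the same reason. The development along each loop has norm at most $\exp(\theta^p)$, so \eqref{EqGrowth} holds. The functions $f=r^\gamma\sin(\pi\cdot/r)$ have bounded $\gamma$-Lipschitz norm, while $|Qr\Delta_r^kf'(0)|\geq\nu^{p-\gamma}$. We conclude as in (1).
\end{proof}

\section{An illustration: signals with infinite variation}\label{SectionIllustration}

We end with three kinds of planar signals whose limits may have infinite $q$-variation for every $q$. The first one shows that corollary \ref{CorSignature} goes beyond rough paths for every $p>1$. The second one is the setting of \cite{Doss,Sussmann}.

\begin{prop}\label{PropExamples}
The following sequences have convergent developments.
\begin{enumerate}
\item {\bf A fan of thin triangles.} For $k\geq1$, set $a_k=1/\log(k+2)$ and $\theta_k=\exp(-e^k)$. Let $x$ be the continuous path which runs successively, from $0$ and at constant speed on each of them, around the triangles with vertices $0$, $a_k\exp(i2^{-k})$ and $a_k\exp\big(i(2^{-k}+\theta_k)\big)$. Let $x^\nu$ be $x$ stopped after $\nu$ triangles. The sequence satisfies \eqref{EqDecay} for every $p>1$.
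\item {\bf A scalar signal with a drift.} Let $x^\nu_t=(t,z_t^\nu)$, where the $z^\nu$ are Lipschitz, converge uniformly, and are bounded in $H$-H\"older norm for some $H\in[0,1]$. The sequence is $(2-H)$-tempered.
\item {\bf Star-shaped curves.} Let $x^\nu_t=\rho^\nu_t\,(\cos t,\sin t)$, where the $\rho^\nu$ are Lipschitz and converge uniformly. The sequence is $3$-tempered.
\end{enumerate}
\end{prop}

In (1), the triangles meet only at $0$, and $\sum_ka_k^q=\infty$ for all $q$. In (2) with $H=0$, and in (3), the limit of $z^\nu$ or $\rho^\nu$ is an arbitrary continuous function.

\begin{proof}
(1) Set $\lambda=2+\|A\|$. The development along any piece of the $k$-th triangle is within $e^{ca_k\lambda}-1$ of $\Id$. Along the whole triangle, with vertices $0,u,v$, it equals $e^{-v^\al A_\al}e^{(v-u)^\al A_\al}e^{u^\al A_\al}$. This is within $\theta_ke^{c\lambda}$ of $\Id$, since $|v-u|\leq\theta_k$. These two bounds give the convergence of the developments. The triangles with $e^k\geq2c\lambda$ contribute a factor at most $\prod_k(1+\theta_k^{1/2})$ to the norm. There are $O(\log\lambda)$ other triangles, so $\|U^\nu_{t0}(A)\|\leq\exp(c\lambda\log\lambda)$, and proposition \ref{PropDecay} applies.

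\smallskip

For the other two cases we drop the index $\nu$ and write $Z=A+B$. We use that $\|e^{u(A_\al+B_\al)}-e^{uA_\al}\|\leq e^{|u|\|B\|}-1$ for $A$ skew and $u$ real, and the same bound for real linear combinations. We also use that a linear equation whose coefficient stays within $\ep$ of the skew-Hermitian matrices has solutions growing at rate at most $\ep$.

\smallskip

(2) We have $U_{ts}(Z)=e^{(z_t-z_s)Z_2}\,\widetilde U_{ts}$, where $\widetilde U_{ss}=\Id$ and
$$\partial_t\widetilde U_{ts}=e^{-(z_t-z_s)Z_2}\,Z_1\,e^{(z_t-z_s)Z_2}\;\widetilde U_{ts}.$$
This expression is locally Lipschitz in $z$ for the uniform norm, uniformly for bounded $\|Z\|$, so the developments converge. Let $A$ be skew, with $\|A\|\leq\mu$ and $\|B\|\leq\ep\mu^{H-1}$, where $\ep\leq1$. For $t-s\leq1/\mu$ we have $|z_t-z_s|\,\|B\|\leq c\ep/\mu$. Each exponential is then within $c\ep/\mu$ of its unitary value at $B=0$, and the coefficient of the equation is within $c\ep$ of a skew-Hermitian matrix. So $\|U_{ts}(Z)\|\leq e^{c\ep/\mu}$. Any interval is a union of at most $T\mu+1$ such intervals, and we choose $\ep$ small.

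\smallskip

(3) Set $Y_t=x_t^\al Z_\al$ and write $U_{ts}(Z)=e^{Y_t}\,\widetilde U_{ts}\,e^{-Y_s}$. We have $[\dot Y_t,Y_t]=\rho_t^2\,[Z_2,Z_1]$, so the formula for the derivative of the exponential gives
$$\partial_t\widetilde U_{ts}=\rho_t^2\Big(\int_0^1u\,e^{-uY_t}\,[Z_2,Z_1]\,e^{uY_t}\,du\Big)\widetilde U_{ts}.$$
No derivative of $\rho$ appears, so the developments converge. If $A$ is skew, $\|A\|\leq\mu$ and $\|B\|\leq\ep\mu^{-2}$, the exponentials are within $c\ep\mu^{-2}$ of their unitary values at $B=0$. The coefficient is then within $c\ep$ of a skew-Hermitian matrix. So $\|U_{ts}(Z)\|\leq e^{c\ep}\leq2$ for $\ep$ small.
\end{proof}

Theorem \ref{ThmMain} thus associates a flow of diffeomorphisms of $\RR^d$ with each of these limit signals, for $\gamma>1$, $\gamma>2-H$ and $\gamma>3$ respectively. In the second case, treating an $H$-H\"older signal as a rough path would require $\gamma>1/H$. The exponent read from the linear equations can therefore be much smaller than the variation exponent, even when the latter is finite.

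\begin{thebibliography}{99}

\bibitem{Bailleul} I. Bailleul, Flows driven by rough paths. \emph{Rev. Mat. Iberoam.} 31 (2015), 901--934.

\bibitem{CL} I. Chevyrev and T. Lyons, Characteristic functions of measures on geometric rough paths. \emph{Ann. Probab.} 44 (2016), 4049--4082.

\bibitem{Davie} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008), abm009.

\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 99--125.

\bibitem{Fer} F. Fer, R\'esolution de l'\'equation matricielle $\dot U=pU$ par produit infini d'exponentielles matricielles. \emph{Acad. Roy. Belg. Bull. Cl. Sci.} 44 (1958), 818--829.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional stochastic processes as rough paths}. Cambridge University Press, 2010.

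\bibitem{Gubinelli} M. Gubinelli, Controlling rough paths. \emph{J. Funct. Anal.} 216 (2004), 86--140.

\bibitem{HL} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.} 171 (2010), 109--167.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}. Springer, 1983.

\bibitem{Koopman} B. O. Koopman, Hamiltonian systems and transformations in Hilbert space. \emph{Proc. Natl. Acad. Sci. USA} 17 (1931), 315--318.

\bibitem{KJ} J. Kurzweil and J. Jarn\'ik, Iterated Lie brackets in limit processes in ordinary differential equations. \emph{Results Math.} 14 (1988), 125--137.

\bibitem{Liu} W. Liu, Averaging theorems for highly oscillatory differential equations and iterated Lie brackets. \emph{SIAM J. Control Optim.} 35 (1997), 1989--2020.

\bibitem{Lyons} T. Lyons, Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.} 14 (1998), 215--310.

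\bibitem{Medwed} F. Medwed, Recovering the length of a path from its signature. Preprint, arXiv:2611.08030.

\bibitem{Moser} J. Moser, A rapidly convergent iteration method and non-linear differential equations II. \emph{Ann. Scuola Norm. Sup. Pisa} 20 (1966), 499--535.

\bibitem{Sussmann} H. Sussmann, On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem{VectorMeasure} \emph{The path signature as a vector measure}. Preprint, arXiv:2612.48865.

\end{thebibliography}

\end{document}
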